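\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{rmq}{Remark}
\newenvironment{dem}[1][]{\par\noindent{\bf Proof#1. }}{\hspace{\stretch{1}}$\Box$\medskip}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Kk}{{\mathcal K}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Uu}{{\mathcal U}}
\newcommand{\Ww}{{\mathcal W}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{\bf A Logarithmic Barrier for\\ Semiclassical Initial Value Representations}
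\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small{\bf Abstract}: Initial Value Representations approximate the Schr\"odinger propagator up to times proportional to $|\log\eps|$. We prove that, for general subquadratic potentials, no choice of amplitudes extends them to a longer timescale, even for most states only. Given any $\omega(\eps)\to\infty$, we construct a smooth decaying perturbation of the harmonic oscillator whose classical effect is asymptotically nil, but whose propagator at times $\omega(\eps)|\log\eps|$ has every measure preserving map of a square as a semiclassical limit. We also give a time-independent potential for which most wave packets enter a classically inaccessible region on the same timescale, and a confining autonomous Hamiltonian, topologically conjugate to a harmonic oscillator, whose invariant tori are crossed in time $|\log\eps|^{\omega(\eps)}$.}

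\section{Introduction}

This article is about the long time behaviour, as $\eps\to0$, of the equation
\begin{equation}\label{eq:schr}
i\eps\,\partial_t\psi=\Op(h)\psi,\qquad \psi(0)\in L^2(\R^d).
\end{equation}
Here $\Op$ is the semiclassical Weyl quantization and $h$ is smooth, real and subquadratic (its derivatives of order at least two are bounded). The main case is $h=\frac12|\xi|^2+V$. We write $U^\eps(t)$ for the propagator and $\kappa^t$ for the classical flow.

An Initial Value Representation (IVR) approximates $U^\eps(t)$ by superposing Gaussians
\[
\varphi^\Theta_{(q,p)}(x)=(\pi\eps)^{-d/4}\exp\Big(\frac i\eps\,p\cdot(x-q)-\frac1{2\eps}(x-q)\cdot\Theta(x-q)\Big)
\]
carried by real trajectories. The Herman--Kluk propagator \cite{HK} is one example. Another is the simple IVR
\begin{equation}\label{eq:IVR}
\mathcal I^\eps(\kappa^t;u;\Theta)\psi=\frac{(\pi\eps)^{d/4}}{(2\pi\eps)^d}\int_{\R^{2d}}e^{\frac i\eps S^t(q,p)}u(t,q,p)\,\psi(q)\,\varphi^\Theta_{\kappa^t(q,p)}\,dq\,dp,
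\end{equation}
where $S^t$ is the action. Rousse \cite{Rousse} proved that, for subquadratic $V$ and a suitable symbol $u$, the operator \eqref{eq:IVR} approximates $U^\eps(t)$ in norm up to a small multiple of $|\log\eps|$. Since the work of Tomsovic and Heller \cite{TH,TH2}, it has been expected that real trajectories, with the right amplitudes, describe most states for much longer, namely for times $\eps^{-c}$. We show that this is false in the class of Hamiltonians for which IVRs have been justified.

To give a meaning to ``most states'', let $\varphi_Z=\varphi^{\rm Id}_Z$ and use the normalized Hilbert--Schmidt norm
\[
\|Y\|_2^2:=(2\pi\eps)^d\,{\rm tr}(Y^*Y)=\int_{\R^{2d}}\|Y\varphi_Z\|^2\,dZ,\qquad\text{so that}\quad\|\Op(c)\|_2=\|c\|_{L^2}.
\]
Let $\Aut(\Omega)$ be the group of measure preserving bijections of $\Omega$, taken modulo null sets and extended by the identity. We say that a family of unitary operators $U^\eps$ {\em implements} $\sigma$ on $\Omega$ if
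\begin{equation}\label{eq:impl}
\big\|(U^\eps)^*\Op(c)U^\eps-\Op(c\circ\sigma)\big\|_2\longrightarrow0\qquad\text{for all }c\in L^2(\Omega).
\end{equation}
We omit $\Omega$ when it is the whole phase space. For bounded open $\Omega$, this implies that $U^\eps\varphi_Z$ concentrates at $\sigma(Z)$ for all $Z\in\Omega$ outside a set of vanishing measure (see Section~\ref{s:IVR}).

We put $z_j=x_j+i\xi_j=\sqrt{2I_j}\,e^{-i\theta_j}$ and $D=(-1,1)^2$. Throughout, $\eta\in(0,1/10)$ is arbitrary, and $\omega(\eps)$ is any function tending to infinity, however slowly, as $\eps\to0$.

\medskip
\noindent{\bf Theorem A }{\it There is a smooth potential $W(t,x)$ on $[0,\infty)\times\R$, arbitrarily small in $C_b^\infty$ and tending to zero with all its derivatives as $t\to\infty$, such that $h=\frac12(\xi^2+x^2)+W(t,x)$ has the following properties.
\begin{enumerate}
\item The quantity $\sup_{|z|\leq2}|\kappa^t(z)-e^{-it}z|$ is at most $\eta$ for all $t\geq0$, and it tends to zero as $t\to\infty$.
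\item For every $C>0$ and $c\in C^\infty_c(\R^2)$, we have $\|U^\eps(t)^*\Op(c)U^\eps(t)-\Op(c\circ\kappa^t)\|\to0$ uniformly for $0\leq t\leq C|\log\eps|$.
\item For every $\sigma\in\Aut(D)$ there are times $t(\eps)\in2\pi\N$ such that $U^\eps(t(\eps))$ implements $\sigma$ on $D$. They satisfy $t(\eps)\leq\omega(\eps)|\log\eps|^2$ for all small $\eps$, and $t(\eps)\leq\omega(\eps)|\log\eps|$ along a sequence $\eps\to0$.
\end{enumerate}}

For this potential, the classical flow governs the quantum evolution up to every multiple of $|\log\eps|$. Just beyond, the quantum evolution performs any prescribed rearrangement of $D$ while the classical particle stays on its circle. The next statement is in the exact setting of \cite{Rousse}.

\medskip
\noindent{\bf Theorem B }{\it There are a time-independent subquadratic potential $V\in C^\infty(\R^2)$, a non-empty bounded open set $\Oo\subset\R^4$, a sequence $\eps_n\to0$ and times $t_n\leq\omega(\eps_n)|\log\eps_n|$ with the following properties. Every trajectory of $\frac12|\xi|^2+V$ issued from $\Oo$ satisfies $|z_2(t)|\leq1/2$ for all $t\geq0$. However,
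\[
\int_\Oo\big\|\Op(c(z_2))\,U^{\eps_n}(t_n)\varphi_Z\big\|^2dZ\longrightarrow0
\]
for a function $c\in C_c^\infty(\R^2)$ equal to one on $\{|z_2|\leq3/4\}$.}
\medskip

In Theorem B the first coordinate escapes to infinity. The phenomenon also occurs in a confined autonomous system. Let $h_\alpha=I_1+\alpha I_2+I_3$ on $\R^6$, with flow $\kappa_\alpha^t$. On $\{I_1,I_2>0\}$ we use the canonical coordinates
\[
y=(J_1,J_2,\theta_1,\theta_2)=(I_1+I_3,I_2,\theta_1,\theta_2),\qquad\zeta=e^{i\theta_1}z_3,
\]
in which $h_\alpha=J_1+\alpha J_2$. Let $\Omega=\{J\in(3,4)^2,\ \zeta\in D\}$. For $\sigma\in\Aut(D)$, define $\Sigma_\sigma\in\Aut(\Omega)$ by $\Sigma_\sigma(y,\zeta)=(y,\sigma\zeta)$.

\medskip
\noindent{\bf Theorem C }{\it There are $\alpha>0$ and a smooth time-independent $h$, with $h-h_\alpha$ supported in $\overline\Omega$ and arbitrarily small in $C^\infty$, such that the following holds.
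\begin{enumerate}
\item We have $\kappa^t=\Psi\circ\kappa_\alpha^t\circ\Psi^{-1}$ for all $t$, where $\Psi$ is a measure preserving homeomorphism of $\R^6$ which moves no point by more than $\eta$.
\item For every $\sigma\in\Aut(D)$ there are $\eps_n\to0$ and $t_n\in2\pi\N$, with $t_n\leq|\log\eps_n|^{\omega(\eps_n)}$, such that $U^{\eps_n}(t_n)$ implements $\Psi\circ\Sigma_\sigma\circ\Psi^{-1}$.
\end{enumerate}}

This flow has three continuous first integrals and all its orbits are quasi-periodic. Yet the action $I_3$ of most wave packets in $\Omega$ changes by an amount of order one, in a time shorter than any power of $1/\eps$.

In all three examples, the quantum state goes where the trajectories do not. Consequently, every superposition of Gaussians along these trajectories has error at least $1-o(1)$, whatever its phases and prefactors. Theorem~\ref{theo:IVR} in Section~\ref{s:IVR} is the precise statement.

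The three results rest on one construction, Theorem~\ref{theo:echo}. A kick of strength $\eps$, conjugated by $O(|\log\eps|)$ iterates of a hyperbolic map, becomes a diffraction grating of wavelength $\eps$. Classically, a weak grating moves every point a little. In quantum mechanics, it moves a little amplitude by a fixed distance. A commutator with a second kick confines the classical motion to tiny disjoint sets, while the quantum jumps add up resonantly. Exact reversals of the hyperbolic map then remove all trace of instability from the flow.

On the positive side, Egorov's theorem up to logarithmic times is due to Bambusi, Graffi and Paul \cite{BGP} and to Bouzouina and Robert \cite{BR}, who also reach algebraic times for analytic integrable systems. IVRs were justified in \cite{LS,SR,Rousse,Robert}. Under hyperbolicity assumptions one can go further. Faure \cite{Faure} treats any multiple of $|\log\eps|$ for Anosov maps, and Schubert \cite{Schubert} reaches algebraic times for some Lagrangian states on hyperbolic surfaces; see \cite{Moy} for recent work on long time trace formulae. Our examples are not generic and do not conflict with what is expected for chaotic systems. They show that some dynamical or genericity hypothesis is indispensable, and that stability for all times is not a sufficient one.

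On the negative side, Egorov's theorem is known to break down at logarithmic times, for instance for cat maps \cite{BDB}, where the evolution is still an exact sum over real trajectories. The closest earlier construction is that of Hern\'andez, Ranard and Riedel \cite{HRR}. They use a protocol tuned to $\eps$ (squeeze, cubic kick, stretch) to separate the quantum and classical distributions of one coherent state sitting at a hyperbolic point. Our gratings use the same principle of magnifying a quantum correction by exponential stretching. What is new here is that the Hamiltonian is independent of $\eps$, the failure affects most states of an open set, the mass leaves the classically accessible region, and every measure preserving map occurs. Charles and Polterovich \cite{CP} compare quantum and classical displacement over bounded times.

Several tools are borrowed. The hyperbolic map comes from Katok's construction \cite{Katok}, in the blown-up form used by Berger and Turaev \cite{BT}. The appearance of a crossed product algebra in long time semiclassical limits was pointed out by Paul \cite{Paul}. Theorem C uses the Anosov--Katok method \cite{AK}. The appendix combines a Radon transform with the Nash--Moser theorem, as Guillemin did for Zoll metrics \cite{Gui}; for approximate control of classical flows by potentials, see \cite{KPS}.

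\subsection*{Organisation of the paper and notation}

Section~\ref{s:prelim} collects the semiclassical estimates we need. Section~\ref{s:limit} identifies the limit of observables separated by the full Ehrenfest time, and Section~\ref{s:echo} deduces the basic construction. Theorems A and B are proved in Section~\ref{s:pot}, and Theorem C in Section~\ref{s:aut}. Section~\ref{s:IVR} draws the consequences for IVRs.

We abbreviate $\Op(a)$ to $\hat a$, and write $|a|_k$ for the $C_b^k$ norm, time variable included. The time $t$ flow of $a$ is $\phi_a^t$, the closed disc of radius $r$ about $0\in\R^2$ is $B_r$, and $k\wedge k'=k_1k_2'-k_2k_1'$. A family of functions is {\em moderate} if each norm $|\cdot|_k$ is bounded by a power of $|\log\eps|$. The notation $O_*(\eps^p)$ means $O(\eps^p|\log\eps|^N)$ for some $N$.

\section{Observables and Schedules}\label{s:prelim}

We use the standard estimates of the Weyl calculus \cite[Chapter 4]{Zw}. For some $k_0=k_0(d)$,
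\begin{align}
\|\hat a\|&\leq C\,|a(\sqrt\eps\,\cdot)|_{k_0},\label{eq:CV}\\
\|\hat a\hat b-\Op(ab)\|&\leq C\eps\,|a|_{k_0}|b|_{k_0},\label{eq:prod}\\
\|\tfrac i\eps[\hat a,\hat b]-\Op(\{a,b\})\|&\leq C\eps^2|\partial^3a|_{k_0}|\partial^3b|_{k_0}.\label{eq:comm}
\end{align}
In \eqref{eq:prod}, $\eps$ can be replaced by $\eps^2$ if the supports are disjoint. If $b$ is supported in a fixed ball, \eqref{eq:prod} and \eqref{eq:comm} also hold for $\|\cdot\|_2$.

For $d=1$, the Weyl product of plane waves is
\begin{equation}\label{eq:plane}
e^{ik\cdot z}\,\#\,e^{ik'\cdot z}=e^{-\frac{i\eps}2k\wedge k'}e^{i(k+k')\cdot z}.
\end{equation}
Since $|\frac2\eps\sin\frac{\eps r}2-r|\leq\eps^2|r|^3$, Young's inequality on the Fourier side gives, for $a\in C_c^\infty(\R^2)$,
\begin{equation}\label{eq:H3}
\|\tfrac i\eps[\hat a,\hat b]-\Op(\{a,b\})\|_2\leq C(a)\,\eps^2\|b\|_{H^3}.
\end{equation}

Let $c_t=c\circ(\kappa^t)^{-1}$. Differentiating $U^\eps(t)^*\hat c_tU^\eps(t)$ and using \eqref{eq:comm} yields Egorov's theorem in the form
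\begin{equation}\label{eq:egorov}
\|U^\eps(T)\,\hat c\,U^\eps(T)^*-\hat c_T\|\leq C\eps^2\int_0^T|\partial^3h|_{k_0}|\partial^3c_t|_{k_0}\,dt,
\end{equation}
and the analogous estimates for $\|\cdot\|_2$.

A unitary operator $U$ defines a unitary operator $\Kk_U$ on $L^2(\R^{2d})$ by $\Op(\Kk_Uc)=U^*\hat cU$. Thus $U^\eps$ implements $\sigma$ when $\Kk_{U^\eps}$ converges strongly to $c\mapsto c\circ\sigma$. It suffices to check this on a total set of functions, and the property is compatible with products and inverses. We give $\Aut(\Omega)$ the topology of this strong convergence. By Halmos' weak approximation theorem \cite{Halmos}, the {\em grid permutations} of a square, which permute the cells of a regular subdivision by translations, are dense in its group $\Aut$.

\begin{defi}[Schedule]
A {\bf schedule} of length $L$ in an open set $Q\subset\R^2$ is a real Hamiltonian $g\in C_c^\infty((0,L)\times Q)$. We denote its flow by $\Phi_g^t$ and its propagator by $\Uu_g(t)$, and we put $\Uu_g=\Uu_g(L)$ and $\Kk_g=\Kk_{\Uu_g}$. Its {\bf drift} is $\sup_{t,z}|\Phi^t_g(z)-z|$, and its {\bf final drift} is $\sup_z|\Phi^L_g(z)-z|$.
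\end{defi}

Schedules can be concatenated. The reversed schedule $-g(L-t,\cdot)$ inverts $\Phi_g^L$ and $\Uu_g$ exactly. Rescaling time changes neither $\Uu_g$ nor the drifts.

If $\mathsf L$ is an affine map with Jacobian $\mathsf j>0$, then $\Op_\eps(c\circ\mathsf L^{-1})$ is conjugate to $\Op_{\eps/\mathsf j}(c)$ by a unitary operator independent of $c$. Hence $\tilde g=\mathsf j\,g\circ\mathsf L^{-1}$ satisfies
\begin{equation}\label{eq:affine}
\Phi^t_{\tilde g}=\mathsf L\Phi^t_g\mathsf L^{-1},\qquad\Kk^\eps_{\tilde g}(c\circ\mathsf L^{-1})=(\Kk_g^{\eps/\mathsf j}c)\circ\mathsf L^{-1}.
\end{equation}

The notation $\Uu_G$, $\Kk_G$ will also be used in higher dimension.

\begin{lem}\label{lem:loc}
Let $G,G'$ be moderate Hamiltonians on $[0,1]\times\R^{2d}$, and let $\chi,c$ be moderate symbols supported in a fixed ball, with $\chi$ real. Assume that $\{G,\chi\}=0$, that $G'=G$ near $\supp\chi$, and that $\chi c=c$. Then $\|\Kk_Gc-\Kk_{G'}c\|_{L^2}=O_*(\eps)$.
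\end{lem}

\begin{dem}
By \eqref{eq:egorov}, both propagators commute with $\hat\chi$ up to $O_*(\eps^2)$. Since $\Op(G'-G)\hat\chi=O_*(\eps^2)$, Duhamel's formula gives $(\Uu_{G'}-\Uu_G)\hat\chi=O_*(\eps)$, and so $\hat\chi(\Uu_{G'}-\Uu_G)=O_*(\eps)$. We conclude with $\|\hat c-\hat\chi\hat c\hat\chi\|_2=O_*(\eps)$.
\end{dem}

\section{A Noncommutative Limit at the Ehrenfest Time}\label{s:limit}

Let $\T^2=\R^2/2\pi\Z^2$, and let $\mathcal Z$ be the set of the four points with $w=-w$. The matrix $M=\left(\begin{smallmatrix}5&2\\2&1\end{smallmatrix}\right)$ fixes each point of $\mathcal Z$. It has eigenvalues $\lambda^{\pm1}$, with $\lambda=3+2\sqrt2$, and orthonormal eigenvectors $e_\pm$ of irrational slope. We choose them so that $e_-\wedge e_+=1$.

\begin{lem}\label{lem:island}
There are a bounded open set $P\subset\R^2$ with smooth boundary, a surjective local symplectomorphism $\varpi:\T^2\setminus\mathcal Z\to P$ whose fibres are the pairs $\pm w$, a disc $Q\supset\overline P$, and a schedule $F$ of length one in $Q$, such that $f=\Phi^1_F$ satisfies $f\circ\varpi=\varpi\circ M$. The derivatives of order $k\geq1$ of the local inverses of $\varpi$ are $O({\rm dist}(w,\mathcal Z)^{1-2k})$.
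\end{lem}

\begin{dem}
Near $w_0\in\mathcal Z$, write $w=w_0+\sqrt{2I}(\cos\vartheta,\sin\vartheta)$, and add the circle $\{I=0\}$. The area form becomes $dI\wedge d\vartheta$, and the involution $w\mapsto-w$ now acts freely. The quotient is a compact oriented surface with four boundary circles and Euler characteristic $-2$. By Moser's theorem with boundary \cite{DM}, it is symplectomorphic to a closed planar disc with three holes, which we call $\overline P$. This defines $\varpi$. The bound on the derivatives is that on the derivatives of $\sqrt I$.

Near $w_0$, the map $M$ is the time one map of a quadratic form $I\,q(\vartheta)$, with $q$ $\pi$-periodic. These Hamiltonians are smooth on a collar of $\partial P$ in $\overline P$ and vanish on $\partial P$. Extend them to a function $\tilde q\in C_c^\infty(\R^2)$. Let $f$ be the map induced by $M$ on $P$, and let $f=\phi^1_{\tilde q}$ elsewhere. Then $f$ is a compactly supported area preserving diffeomorphism of the plane. By the theorems of Smale \cite{Smale} and Moser, it is the time one map of a compactly supported Hamiltonian isotopy.
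\end{dem}

From now on, even functions on $\T^2$ are identified with functions on $P$, extended by zero. In the rest of this section, $\eps\to0$ and $m\to\infty$ in such a way that
\begin{equation}\label{eq:regime}
\eps\lambda^{2m}\longrightarrow\mu>0.
\end{equation}

\begin{lem}\label{lem:half}
For $a\in C_c^\infty(P)$, we have $\|\Kk_F^{\pm m}a-a\circ f^{\pm m}\|_{L^2}\to0$.
\end{lem}

\begin{dem}
By \eqref{eq:H3} and Duhamel's formula, $\|\Kk_Fu-u\circ f\|_{L^2}\leq C\eps^2\|u\|_{H^3}$. The same quantity is also at most $2\|u\|_{L^2}$.

Let $u=a\circ f^j$ with $|j|\leq m$, and let $r=\eps^{1/12}$. Take an even cutoff $\chi_r$ on $\T^2$, varying on scale $r$, which vanishes within distance $r$ of $\mathcal Z$ and equals one beyond distance $2r$. Then $\|(1-\chi_r)u\|_{L^2}\leq Cr$. On the torus, the derivatives of order $k$ of $\chi_ru$ are $O(\eps^{-k/2})$. So Lemma~\ref{lem:island} gives $\|\chi_ru\|_{H^3(\R^2)}\leq C\eps^{-3/2}r^{-5}$, and
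\[
\|\Kk_Fu-u\circ f\|_{L^2}\leq C(r+\eps^{1/2}r^{-5})=O(\eps^{1/12}).
\]
Summing over the $m=O(|\log\eps|)$ steps proves the lemma.
\end{dem}

We now describe the limit. For $l\in\Z^2$ put $v_l=\mu\,(l\cdot e_+)\,e_-$. On $L^2(\T^2_w\times\T^2_{w'})$, with normalized measure, let functions of $w$ act by multiplication, and set
\[
(T_lu)(w,w')=e^{il\cdot w'}u(w+v_l,w'),\qquad E_{kl}=e^{\frac i2k\cdot v_l}e^{ik\cdot w}\,T_l\qquad(k,l\in\Z^2).
\]
Then $T_l\,b\,T_l^{-1}=b(\cdot+v_l)$ and
\begin{equation}\label{eq:weyl}
E_{kl}E_{k'l'}=e^{\frac i2(k'\cdot v_l-k\cdot v_{l'})}E_{k+k',l+l'}.
\end{equation}
The functional $\tau(X)=\langle1,X1\rangle$ is a trace on the von Neumann algebra generated by the $E_{kl}$, and the $E_{kl}$ are orthonormal for it. We put $\|X\|_\tau^2=|P|\,\tau(X^*X)$, so that $\|XYZ\|_\tau\leq\|X\|\,\|Y\|_\tau\|Z\|$.

For an even function $a=\sum a_le^{il\cdot w}$, we write $a(T)=\sum a_lT_l$. Since the $T_l$ commute, $\|a(T)\|\leq\|a\|_\infty$. Moreover $\|a(T)\|_\tau=\|a\|_\tau=\|a\|_{L^2(P)}$.

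\begin{prop}\label{prop:limit}
Let $a,b_1,\dots,b_r\in C_c^\infty(P)$ and $A^\eps=\Uu_F^{-2m}\,\hat a\,\Uu_F^{2m}$. For every noncommutative polynomial $\mathsf p$ without constant term,
\[
\|\mathsf p(A^\eps,\hat b_1,\dots,\hat b_r)\|_2\longrightarrow\|\mathsf p(a(T),b_1,\dots,b_r)\|_\tau.
\]
\end{prop}

\begin{dem}
Let $\Aa$ be the algebra of the sums $X=\sum x_{kl}E_{kl}$ with $\sum|x_{kl}|<\infty$ and $x_{-k,-l}=x_{kl}$. To such a sum we attach the function
\[
X_m=\sum x_{kl}\,e^{in_{kl}\cdot w},\qquad n_{kl}=M^{-m}k+M^ml.
\]
It is even and bounded by $\sum|x_{kl}|$. Any finitely many of the $n_{kl}$ are distinct for large $m$, so $\|X_m\|_{L^2(P)}\to\|X\|_\tau$. By \eqref{eq:regime}, we also have
\begin{equation}\label{eq:wedge}
n_{kl}=O(\eps^{-1/2}),\qquad\eps\,n_{kl}\wedge n_{k'l'}\longrightarrow k\cdot v_{l'}-k'\cdot v_l.
\end{equation}

Apply $\Uu_F^m\,(\cdot)\,\Uu_F^{-m}$ to $A^\eps$ and to the $\hat b_i$. By Lemma~\ref{lem:half}, each of them becomes a uniformly bounded operator $Y^\eps$ with $\|Y^\eps-\Op(Y_m)\|_2\to0$, where $Y\in\Aa$ is $a(T)$ or $b_i$ respectively. By induction on the degree of a monomial, it suffices to prove
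\begin{equation}\label{eq:claim}
\|Y^\eps\Op(X_m)-\Op((YX)_m)\|_2\longrightarrow0\qquad(X\in\Aa).
\end{equation}

We first truncate the series of $X$. We then replace $X_m$ and $(YX)_m$ by $\chi X_m$ and $\chi(YX)_m$, where $\chi\in C_c^\infty(P)$ is close to $1_P$ in $L^2$. These changes are arbitrarily small in $\|\cdot\|_2$, uniformly in $\eps$. Now $\Op(\chi X_m)$ is uniformly bounded by \eqref{eq:CV}. With a further arbitrarily small error, we may therefore truncate $Y$ and replace $Y^\eps$ by $\Op(\chi'Y_m)$, where $\chi'\in C_c^\infty(P)$ equals one on $\supp\chi$. It remains to show, for finite sums $X$ and $Y$, that
\begin{equation}\label{eq:claim2}
(\chi'Y_m)\,\#\,(\chi X_m)-\chi\,(YX)_m\longrightarrow0\quad\text{in }L^2(\R^2).
\end{equation}

The value at $z_0$ of a product $p\#p'$ is $(\tilde p\,\#_1\tilde p')(0)$, where $\tilde p(y)=p(z_0+\sqrt\eps y)$ and $\#_1$ is the product for $\eps=1$. Integration by parts in the integral formula for $\#_1$ gives
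\begin{equation}\label{eq:weak}
|(\tilde p\,\#_1\tilde p')(0)|\leq C\,\mathsf n(\tilde p)\,\mathsf n(\tilde p'),\qquad\mathsf n(\tilde p)=\sum_{|\gamma|\leq4}\int(1+|y|)^{-4}|\partial^\gamma\tilde p(y)|\,dy.
\end{equation}
Our rescaled symbols are bounded in $C^4_b$, uniformly in $z_0$ and $\eps$, and the original ones have fixed compact support. So \eqref{eq:weak} bounds the left side of \eqref{eq:claim2} by $C(1+|z_0|)^{-2}$, and shows that it tends to zero for $z_0\notin P$.

For $z_0=\varpi(w_0)$, a local inverse of $\varpi$ maps $z_0+\sqrt\eps y$ to $w_0+\sqrt\eps\,Sy+O(\eps)$, with $\det S=1$. Hence the rescaling of $\chi e^{in_{kl}\cdot w}$ differs from the plane wave
\[
\chi(z_0)\,e^{in_{kl}\cdot w_0}\,e^{i\sqrt\eps\,n_{kl}\cdot Sy}
\]
by a function tending to zero in $C^4_{\rm loc}$, and thus for $\mathsf n$. By \eqref{eq:plane} and \eqref{eq:wedge}, these plane waves multiply in the limit according to \eqref{eq:weyl}. This proves \eqref{eq:claim2} pointwise, and in $L^2$ by dominated convergence.
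\end{dem}

\section{Quantum Transport without Classical Transport}\label{s:echo}

The schedules below are tuned to a value $\nu$ of the semiclassical parameter. It will be useful to know that they tolerate a small mistuning.

\begin{defi}[Programme]
A {\bf programme} in $Q$ is a family of schedules $g_\nu$, defined for small $\nu>0$ and supported in a fixed compact subset of $Q$, with lengths $O(|\log\nu|)$ and with $|g_\nu|_k=O(1)$ for each $k$. It {\bf realizes} $\sigma$ within $\delta$ on a finite set $\Cc\subset L^2(\R^2)$ if
\[
\limsup_{\eps\to0,\ \nu/\eps\to1}\|\Kk^\eps_{g_\nu}c-c\circ\sigma\|_{L^2}\leq\delta\qquad(c\in\Cc).
\]
\end{defi}

\begin{theo}\label{theo:echo}
For every $\sigma\in\Aut(D)$, every $\delta>0$ and every finite $\Cc\subset L^2(\R^2)$, there is a programme in $D$, of drift at most $\delta$, which realizes $\sigma$ within $\delta$ on $\Cc$.
\end{theo}

For a disc $Q$, let $\Gamma(Q)$ be the set of those $\sigma$ which, for all $\delta$ and $\Cc$, are realized within $\delta$ on $\Cc$ by a programme in $Q$ of {\em final} drift at most $\delta$. This set is closed and stable under composition. In the next lemma, $Q$ is the disc of Lemma~\ref{lem:island}.

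\begin{lem}\label{lem:swap}
Let $B\subset\T^2$ be a closed square and $B^*=B\cup(-B)$. Let $v\in\T^2$ be such that the six sets $\pm B$, $\pm B+v$, $\pm B-v$ are pairwise disjoint. Let $\sigma_v$ exchange $B^*+v$ and $B^*-v$ by the translations $\mp2v$, and be the identity elsewhere. Then $\sigma_v$, viewed as an element of $\Aut(P)$, belongs to $\Gamma(Q)$.
\end{lem}

\begin{dem}
By density, we may assume that each $c\in\Cc$ lies in $C_c^\infty(P)$ or in $C_c^\infty(\R^2\setminus\overline P)$.

{\em The programme.} Given $\nu$, define $m$ by $\mu=\nu\lambda^{2m}\in[1,\lambda^2)$. The line $\R e_-$ is dense in $\T^2$, and the numbers $l\cdot e_+$ are dense in $\R$. By compactness we can choose $l=l(\mu)$, taking finitely many values, so that $v_l$ is uniformly as close to $v$ as we wish. In particular, the six sets remain disjoint with $v_l$ in place of $v$.

For each such $l$, take a real $a\in C_c^\infty(P)$ with $|a|\leq2$, close to $2\cos(l\cdot w)$ in $L^2$. Take a real $b\in C_c^\infty(P)$, close to $\pi1_{B^*}$ in $L^2$. By removing thin strips from $B^*$, we arrange that $\supp b$ is covered by finitely many {\em disjoint} open sets $O_i\subset P$ of diameter at most $\delta$. Finally let $s=\pi/(2\sqrt2)$, let $N$ be a large integer, and set
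\[
\beta=\phi_b^\nu,\qquad\gamma=f^{-2m}\circ\phi_a^{s\nu/N}\circ f^{2m}.
\]
The word $(\beta^{-1}\gamma^{-1}\beta\gamma)^N$ is generated by a schedule $g_\nu$ of length $N(8m+4)$. It is obtained by concatenating $F$, its reverse, and unit time schedules proportional to $a$ or $b$. This is a programme in $Q$.

{\em Classical motion.} On the torus, $\gamma$ is the time $s\nu/N$ flow of $a\circ M^{2m}$. It therefore moves points by at most $s\lambda^2\|\nabla a\|_\infty/N$. For $N$ large, independently of $\nu$, it follows that $\gamma^{-1}(O_i\cap\supp b)\subset O_i$ for every $i$. Then both $\beta$ and $\gamma^{-1}\beta\gamma$ preserve each $O_i$, and both are the identity outside $\bigcup O_i$. So the final drift is at most $\delta$.

{\em Quantum motion.} We have exactly
\[
\Uu_{g_\nu}=\Big(e^{i\rho\hat b}\,e^{i\rho sA^\eps/N}\,e^{-i\rho\hat b}\,e^{-i\rho sA^\eps/N}\Big)^N,\qquad\rho=\nu/\eps\to1.
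\]
To bound the upper limit, we may pass to a sequence along which $l$ is constant and $\mu$ converges. Then \eqref{eq:regime} holds. Put $A=a(T)$ and $u=(e^{ib}e^{isA/N}e^{-ib}e^{-isA/N})^N$. The exponential series converge in operator norm, uniformly in $\eps$. So Proposition~\ref{prop:limit} gives
\begin{equation}\label{eq:model}
\|\Kk_{g_\nu}c-c'\|_{L^2}\longrightarrow\|u^*cu-c'\|_\tau\qquad\text{for }c,c'\in C_c^\infty(P).
\end{equation}

We now compute $u$. Since $\|A\|\leq2$, the Lie product formula gives $u=e^{isY}+O(1/N)$ in operator norm, with $Y=e^{ib}Ae^{-ib}-A$. Let $\Pi=1_{B^*}$ and $A_0=T_l+T_{-l}$. By disjointness, $\Pi A_0\Pi=0$. By the choice of $a$ and $b$, the operator $Y$ is as close as we wish, for $\|\cdot\|_\tau$, to
\[
(1-2\Pi)A_0(1-2\Pi)-A_0=-2X,\qquad X=\Pi A_0+A_0\Pi.
\]
By Duhamel's formula, $u$ is then as close as we wish to $u_0=e^{-i\pi X/\sqrt2}$ for the same norm.

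The operators $V_\pm=T_{\pm l}\Pi$ are partial isometries from the range of $\Pi$ onto the ranges of $\Pi_\pm=1_{B^*\mp v_l}$. These three ranges are orthogonal, and $X=V_++V_-+V_+^*+V_-^*$. Thus $X$ acts as the adjacency matrix of a path with three vertices, whose eigenvalues are $0$ and $\pm\sqrt2$. Therefore
\[
u_0=(1-\Pi-\Pi_+-\Pi_-)-\Pi-V_+V_-^*-V_-V_+^*,\qquad u_0^*\,c\,u_0=c\circ\sigma_{v_l}.
\]
Now $\|u^*cu-u_0^*cu_0\|_\tau\leq2\|c\|_\infty\|u-u_0\|_\tau$, and $c\circ\sigma_{v_l}$ is close to $c\circ\sigma_v$ in $L^2$. Taking $c'$ close to $c\circ\sigma_v$ in \eqref{eq:model}, we obtain the required bound for $c\in C_c^\infty(P)$.

Finally let $c$ be supported outside $\overline P$, and let $\chi\in C_c^\infty(P)$. We have $\|\hat b\hat c\|_2\to0$ and $\|\hat\chi\hat c\|_2\to0$. By Proposition~\ref{prop:limit}, $\limsup\|A^\eps\hat c\|_2\leq C\|A(1-\chi)\|_\tau$, and the right side can be made arbitrarily small. Hence $\|(\Uu_{g_\nu}^{\pm1}-1)\hat c\|_2\to0$. The same holds for $\bar c$, so $\Kk_{g_\nu}c\to c$.
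\end{dem}

\begin{dem}[ of Theorem~\ref{theo:echo}]
Let $S\subset\T^2$ be a closed square disjoint from $-S$. Consider the transposition of two cells of a subdivision of $S$. It is a product of transpositions of much smaller squares, of the form $B+v\leftrightarrow B-v$. By convexity $B\subset S$, and the hypothesis of Lemma~\ref{lem:swap} holds when $B$ is small. So $\Gamma(Q)$ contains all grid permutations of $S$, and hence all of $\Aut(\varpi(S))$.

The set $\varpi(S)$ contains a Euclidean square. By \eqref{eq:affine}, there is therefore a constant $C_0$ with the following property. For every square $S'$ of side $r$, we have $\Aut(S')\subset\Gamma(Q')$, where $Q'$ is the concentric disc of radius $C_0r$.

Now approximate $\sigma$ by a grid permutation of a slightly smaller concentric square. Refine the grid, and write the permutation as a product of $n$ transpositions of adjacent cells. If the grid is fine enough, each transposition belongs to $\Gamma(Q')$ for a disc $Q'\subset D$ of diameter at most $\delta/2$. Concatenate sufficiently accurate programmes for these transpositions, each of final drift at most $\delta/2n$. At any time, the completed programmes have moved a point by at most $\delta/2$ in total, and the running one has moved it by at most $\delta/2$.
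\end{dem}

\section{From Schedules to Potentials}\label{s:pot}

Reversing a long hyperbolic evolution leaves no room for error, so we need to reproduce schedules exactly by potentials. The following statement is proved in Appendix~\ref{app}.

\begin{prop}\label{prop:control}
There are a compact set $K\subset(0,2\pi)\times\R$ and a map $f\mapsto W_f$ with the following properties. The map is defined near the identity in the group of area preserving diffeomorphisms supported in $\overline D$, it takes values in the real smooth functions supported in $K$, it is continuous for the $C^\infty$ topologies, and $W_{\id}=0$. The time $2\pi$ map of $\frac12(\xi^2+x^2)+W_f(t,x)$ coincides with $f$ on $B_2$.
\end{prop}

Let $g$ be a Hamiltonian supported in $[0,\infty)\times\overline D$ and small in $C_b^\infty$. Let $f_j=\Phi_g^{2\pi(j+1)}\circ(\Phi_g^{2\pi j})^{-1}$. Define $W[g]$ on $[2\pi j,2\pi(j+1)]$ as the translate in time of $W_{f_j}$. Any given norm $|W[g]|_k$ is small on a period if $g$ is small enough in $C^\infty$ on that period.

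\begin{lem}\label{lem:pot}
For $h=\frac12(\xi^2+x^2)+W[g]$ and $t\in2\pi\N$, we have $\kappa^t=\Phi_g^t$ on $B_2$. Moreover, for $c\in C_c^\infty(D)$,
\[
\|U^\eps(t)\,\hat c\,U^\eps(t)^*-\Uu_g(t)\,\hat c\,\Uu_g(t)^*\|_2\leq C(c)\,t\sqrt\eps,
\]
uniformly for $g$ small.
\end{lem}

\begin{dem}
The first assertion holds because the $f_j$ preserve $B_2$.

For the second, we use the propagation of coherent states \cite{CR}. Over a bounded time, the propagator of a subquadratic Hamiltonian with classical map $\kappa$ sends $\varphi_z$ to
\[
e^{iS(z)/\eps}\,\mathsf T(\kappa(z))\,\mathsf M(z)\,\varphi_0+O(\sqrt\eps).
\]
Here $\mathsf T$ denotes Weyl translation, $\mathsf M(z)$ is a continuous metaplectic lift of $d\kappa(z)$, and $dS$ is determined by $\kappa$. The remainder depends on finitely many derivatives of the Hamiltonian.

Let $U_j$ and $\Uu_j$ be the two propagators over the $j$th period. Since $B_2$ is connected, their leading terms agree on $B_2$ up to a constant phase, which we absorb into $U_j$. Take a real $\chi\in C_c^\infty$, supported in $B_2$ and equal to one near $\overline D$. Since $\int\|(\hat\chi-\chi(z))\varphi_z\|^2dz=O(\eps)$, we get $\|(U_j-\Uu_j)\hat\chi\|_2=O(\sqrt\eps)$. Since $\{g,\chi\}=0$, we also have $\|[\Uu_j,\hat\chi]\|_2=O(\eps^2)$. Iterating, $\|(U^\eps(t)-\Uu_g(t))\hat\chi\|_2\leq Ct\sqrt\eps$ up to a phase. We conclude with $\|\hat c-\hat\chi\hat c\hat\chi\|_2=O(\eps)$.
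\end{dem}

In particular, $\Kk_{U^\eps(t)}^{-1}-\Kk_{\Uu_g(t)}^{-1}$ tends strongly to zero on $L^2(D)$ when $t\sqrt\eps\to0$. So the two propagators have the same error in \eqref{eq:impl} in the limit, for $\sigma\in\Aut(D)$ and $c\in L^2(D)$.

\medskip
\begin{dem}[ of Theorem A]
We may assume $\omega(\eps)\leq|\log\eps|$. Let $(\sigma_i)$ and $(c_i)$ be dense sequences in $\Aut(D)$ and $L^2(D)$. For $i\leq r$, Theorem~\ref{theo:echo} gives a programme of drift at most $\eta/2r$ which realizes $\sigma_i$ within $1/2r$ on $\{c_1,\dots,c_r\}$. There is thus $\delta_r>0$ such that its error is at most $1/r$ whenever $\nu\leq\delta_r$ and $|\log(\eps/\nu)|\leq\delta_r$.

Fix a large $k_*$ and a small $\delta_*$. Slow each programme down, by a factor depending only on $r$, so that $|g_\nu|_{k_*+r}\leq\delta_*/r$. Extend it by zero to a length in $2\pi\N$, and follow it by its reverse. Concatenating over $i\leq r$, with $\nu=e^{-\ell}$, we obtain a block $\mathcal B(r,\ell)$ of length at most $C_r\ell$. At the end of a block, the flow and the propagator are exactly the identity, for every $\eps$.

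Choose $\ell_1<\ell_2<\cdots$ with $\ell_r\geq|\log\delta_r|$ and $\ell_{r+1}>\ell_r^2$. Let $g$ run, for $r=1,2,\dots$ in turn, the blocks
\[
\mathcal B(r,\ell_r^2),\quad\text{then}\quad\mathcal B(r,\ell)\ \text{ for }\ \ell=\ell_r,\ \ell_r+\delta_r,\ \ell_r+2\delta_r,\dots\leq\ell_{r+1}.
\]
Put $W=W[g]$. Then $g$ and $W$ are small, and they tend to zero in every $C^k$ as $t\to\infty$. Property 1 follows from Lemma~\ref{lem:pot}, the bound on the drifts, and the smallness of $W$ within each period.

Since $\partial_x^2W\to0$, Gronwall's lemma shows that all derivatives of $\kappa^t$ and of its inverse are $O(e^{\rho t})$ for every $\rho>0$. Property 2 follows from \eqref{eq:egorov}, applied to $c\circ\kappa^T$.

For property 3, choose $i(r)\leq r$ with $\sigma_{i(r)}\to\sigma$. If $\ell_r\leq|\log\eps|<\ell_{r+1}$, use the block $\mathcal B(r,\ell)$ with $0\leq|\log\eps|-\ell<\delta_r$. If $|\log\eps|=\ell_r^2$, use the first block of level $r$ instead. Let $t(\eps)$ be the time at which the forward half of the schedule for $\sigma_{i(r)}$ in this block ends. Then $\Uu_g(t(\eps))$ implements $\sigma$ on $D$.

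Adding up the lengths gives $t(\eps)\leq C_r'|\log\eps|^2$ in general, and $t(\eps)\leq C_r'|\log\eps|$ when $|\log\eps|=\ell_r^2$. The constant $C'_r$ depends only on the $C_j$ and $\delta_j$ with $j\leq r$. We can therefore choose $\ell_r$ so large that $\omega(\eps)\geq C_r'$ for $|\log\eps|\geq\ell_r$. Lemma~\ref{lem:pot} completes the proof.
\end{dem}

To remove the dependence on time, we use an inverted oscillator as an exponentially accurate clock.

\medskip
\begin{dem}[ of Theorem B]
Fix radial functions $c\in C_c^\infty(\{|z|<4/5\})$ and $\chi_2\in C_c^\infty(\{|z|<2/3\})$, equal to one near $B_{3/4}$ and $B_{1/2}$ respectively. Comparing areas, there is $\sigma\in\Aut(D)$ with $(c\circ\sigma)\chi_2=0$. We apply Theorem~\ref{theo:echo} with $\nu=\eps$, slow the schedule down, and use Lemma~\ref{lem:pot}. For any $n$ and $\delta$, and all small $\eps$, this gives a potential $w\in C_c^\infty((0,L)\times\R)$ such that
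\begin{itemize}
\item $L\leq C(n,\delta)|\log\eps|$ and $|w|_{n+k_0+3}\leq2^{-n}$;
\item the flow of $\frac12(\xi^2+x^2)+w$ changes $|z|$ by at most $2^{-n-4}$ on $B_1$, at all times;
\item its propagator $U_w$ at time $L$ satisfies $\|\hat c\,U_w\hat\chi_2\|_2\leq\delta$.
\end{itemize}
We shall choose such potentials $w_n$ inductively, with parameters $\delta_n,\eps_n,L_n$, and set
\[
V=\tfrac12(x_2^2-x_1^2)+W(\log x_1,x_2),\qquad W(\tau,x)=\sum_nw_n(\tau-\tau_n,x).
\]
Here $\tau_n=C'_n|\log\eps_n|$, where $C_n'\geq1$ is large compared with $C(n,\delta_n)$. We take $\eps_n$ so small that $\tau_1\geq10$ and that the terms have disjoint supports. The last term of $V$ is understood to vanish for $x_1\leq1$. It has bounded derivatives, so $V$ is subquadratic.

Conjugation by $e^{ix_1^2/2\eps}$ amounts to the linear change $\xi_1\to\xi_1+x_1$, and turns the Hamiltonian into
\[
h=h'+\tfrac12\xi_1^2,\qquad h'=x_1\xi_1+I_2+W(\log x_1,x_2).
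\]
In these coordinates, let $\Oo_0=\{1\leq x_1\leq2,\ |\xi_1|\leq\frac14,\ |z_2|\leq\frac14\}$. Take $\chi\in C_c^\infty$ supported in $\Oo_0$ and equal to one near the closure of an open set $\Oo$. For the quantum statement, it suffices to obtain $\|\hat c\,U^{\eps_n}(t_n)\hat\chi\|_2\to0$.

{\em Classical motion.} Consider a trajectory issued from $\Oo_0$. It is free until $x_1=e^{10}$. Afterwards, as long as $|z_2|\leq1$, conservation of $h$ gives $|\xi_1(\xi_1+2x_1)|\leq4$, and so $|\xi_1|\leq3/x_1$ by continuity. Thus $\tau=\log x_1$ satisfies $\dot\tau=1+O(e^{-2\tau})$. As a function of $\tau$, the variable $z_2$ solves the equations of $I_2+W(\tau,x_2)$ up to $O(e^{-2\tau})$.

Between the terms $w_n$, the modulus $|z_2|$ is constant. Across $w_n$, Gronwall's lemma shows that it changes by at most $2^{-n-4}+Ce^{CL_n-2\tau_n}\leq2^{-n-3}$. Hence $|z_2|\leq3/8$ for all times.

{\em Quantum motion.} Consider stage $n$, with $\eps=\eps_n$ and the later terms omitted. Let $X\geq10$ bound $x_1$ on the supports of the earlier terms. There are a time $t^*$, a number $X'$ and a function $\chi_1\in C_c^\infty(\{X+2<x_1<X',\ |\xi_1|<1\})$ such that $\chi_1\otimes\chi_2=1$ near $\kappa^{t^*}(\Oo_0)$. They depend only on the earlier terms. By Egorov's theorem,
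\[
U^\eps(t^*)\hat\chi=Y\,U^\eps(t^*)\hat\chi+o(1)\quad\text{for }\|\cdot\|_2,\qquad Y=\hat\chi_1\otimes\hat\chi_2.
\]
So it is enough to follow $U^\eps(t)Y$.

Let $U_0$ be the propagator for $W=0$. We have $U_0(t)^*x_1U_0(t)=e^t\hat\ell_t$, where $\ell_t=x_1+\frac12(1-e^{-2t})\xi_1$ lies in $[X+1,X'+1]$ on $\supp\chi_1$. Take $\phi\in C_c^\infty((X,2X'+2))$, with $0\leq\phi\leq1$, equal to one near this interval. Then $\|(1-\phi(\hat\ell_t))Y\|_2=O(\eps^2)$, uniformly in $t\geq0$. Let $t'=\tau_n-\log(2X'+2)$. For $0\leq t\leq t'$, the potential $W(\log x_1,x_2)$ vanishes on the support of $\phi(e^{-t}x_1)$. By Duhamel's formula,
\[
U^\eps(t')Y=Y'+O(\eps t'),\qquad Y'=\phi(e^{-t'}x_1)\,U_0(t')Y.
\]

The propagator of $h'$ is explicit. If $U_W(\cdot,\cdot)$ denotes the propagator of $I_2+W(\tau,x_2)$ between two times, then for $x_1>0$
\[
(U'(t)\psi)(x_1)=e^{-t/2}\,U_W(\log x_1,\log x_1-t)\,\psi(e^{-t}x_1).
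\]
For $j\leq2$, Duhamel's formula gives $\|(\eps\partial_\tau)^jU_W(\tau+t,\tau)\|\leq C(1+t)^j$. We also have $\|\hat\xi_1^jY'\|_2\leq Ce^{-jt'}$, and the range of $Y'$ is supported in $x_1\geq e^{t'}$. Therefore
\[
\|\hat\xi_1^2\,U'(t)Y'\|_2\leq C(1+t)^2e^{-2t'}.
\]
With $t''=L_n+\log(2X'+2)$, it follows that
\[
\|(U^\eps(t'')-U'(t''))Y'\|_2\leq C\eps^{-1}(1+t'')^3e^{-2t'}\longrightarrow0.
\]

For each $x_1$ concerned, the operator $U_W$ occurring in $U'(t'')Y'$ is $U_{w_n}$, multiplied on both sides by harmonic propagators. These commute with $\hat c$ and $\hat\chi_2$, whose symbols are radial. Hence $\|\hat c\,U'(t'')Y'\|_2\leq\|\chi_1\|_{L^2}\,\delta_n$.

We choose $\delta_n$ small, and then $\eps_n$ small. With $t_n=t^*+t'+t''$, we obtain $\|\hat c\,U^{\eps_n}(t_n)\hat\chi\|_2<1/n$ and $t_n\leq\omega(\eps_n)|\log\eps_n|$. The sum of the later terms is bounded by one and supported in $x_1\geq e^{\tau_{n+1}}$. It thus tends strongly to zero as $\tau_{n+1}\to\infty$, and the strict inequality survives if $\eps_{n+1}$ is small enough.
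\end{dem}

\section{From Schedules to Confined Autonomous Systems}\label{s:aut}

A clock which drives a schedule undergoes a recoil proportional to the size of the schedule. To keep this recoil small, we run the schedule in many thin strips at once.

\begin{lem}\label{lem:thin}
Let $\sigma$ be a grid permutation of $D$. There is a moderate family of schedules $G=G^\eps$ in $D$, of length one, such that $\|G\|_\infty$ and the drift of $G$ tend to zero, and $\Uu_G$ implements $\sigma$.
\end{lem}

\begin{dem}
By concatenation, we may assume that $\sigma$ transposes two adjacent cells. We treat the case where they lie side by side, the other being symmetric. Let $R$ be their union, and put $\Lambda=|\log\eps|$. Cut $R$ into $\lceil\Lambda^3\rceil$ equal horizontal strips, and let $\mathsf L_j$ map $D$ onto the $j$th strip by a translation and a positive diagonal matrix. The common Jacobian is $\mathsf j=O(\Lambda^{-3})$.

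Let $\sigma_0$ exchange the left and right halves of $D$. Apply Theorem~\ref{theo:echo} with an accuracy improving slowly enough as $\eps\to0$, and rescale time. We obtain moderate schedules $g$ of length one, with $\|g\|_\infty=O(\Lambda^2)$, with drift tending to zero, and supported at distance at least $1/\Lambda$ from $\partial D$, which implement $\sigma_0$ for the semiclassical parameter $\eps/\mathsf j$. Put $g_j=\mathsf j\,g\circ\mathsf L_j^{-1}$ and $G=\sum g_j$. Then $G$ is moderate, $\|G\|_\infty=O(1/\Lambda)$, and the drift of $G$ tends to zero.

Let $c,c'\in C_c^\infty(D)$, and write $c_j=c\circ\mathsf L_j^{-1}$ and $c'_j=c'\circ\mathsf L_j^{-1}$. Lemma~\ref{lem:loc}, with a cutoff supported in the $j$th strip, gives
\[
\Kk_Gc_j=\Kk_{g_j}c_j+O_*(\eps),\qquad\Kk_{g_i}c_j'=c_j'+O_*(\eps)\quad(i\neq j).
\]
By unitarity, $\langle\Kk_Gc_i,c_j'\rangle=O_*(\eps)$ for $i\neq j$. For any set $S$ of strips, \eqref{eq:affine} then yields
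\[
\Big\|\Kk_G\sum_{j\in S}c_j-\sum_{j\in S}c_j'\Big\|^2=\sum_{j\in S}\|\Kk_{g_j}c_j-c_j'\|^2+O_*(\eps)\leq\|\Kk_g^{\eps/\mathsf j}c-c'\|^2+O_*(\eps).
\]
The map $c\mapsto\sum_Sc_j$ is a contraction of $L^2$. By density, $\Kk_G\sum_Sc_j-\sum_Sc_j\circ\sigma\to0$ for every $c\in L^2(D)$.

Taking $c$ independent of $\xi$, such sums approximate any product of a function of $x$ with the indicator of an interval in $\xi$. These products are total in $L^2(R)$. Finally, $\Kk_Gc\to c$ for $c\in C_c^\infty(\R^2\setminus\overline R)$, again by Lemma~\ref{lem:loc}.
\end{dem}

\begin{dem}[ of Theorem C]
Fix a dense sequence $(c_i)$ in $L^2(\R^6)$. Fix also a sequence $(\sigma_n)$ of grid permutations having every element of $\Aut(D)$ as a limit point. We construct rational numbers $\alpha_n$ and Hamiltonian diffeomorphisms $\Psi_n$ supported in $\Omega$, and we put $h_n=h_{\alpha_{n+1}}\circ\Psi_n^{-1}$. We start from $\alpha_1=1$ and $\Psi_0=\id$.

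Suppose that $\alpha_n=p/q$ and $\Psi_{n-1}$ have been chosen. Write $\sigma=\sigma_n$, and take $r\geq n$ with $\sigma^r=\id$. The objects of stage $n$ depend on $\eps$, which is fixed at the end of the stage.

{\em The conjugacy.} Let $G$ be the concatenation of $r$ copies of the schedule of Lemma~\ref{lem:thin}, rescaled to length one. Then $\Uu_G(j/r)$ implements $\sigma^j$. The angle $\vartheta=q\theta_2-p\theta_1$ is conserved by $h_{\alpha_n}$. For $0\leq j<r$, let
\[
E_j=\{y:\ J\in(3,4)^2,\ 2\pi j/r<\vartheta<2\pi(j+1)/r\}.
\]
Choose smooth functions $s=s^\eps(J,\vartheta)$ with values in $[0,1]$, compactly supported in $J\in(3,4)^2$, such that $s=j/r$ on any given compact subset of $E_j$ for small $\eps$. We let them depend on $\eps$ so slowly that they are moderate and that $|s|_2\|G\|_\infty\to0$.

Let $\psi^u$, for $0\leq u\leq1$, be the flow of the moderate Hamiltonian
\[
\mathsf F(u,y,\zeta)=s(y)\,G(u\,s(y),\zeta),
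\]
and let $\Ww$ be its propagator at $u=1$. The flow conserves $s$ and $h_{\alpha_n}$. Along it, $\zeta(u)=\Phi_G^{us}\zeta(0)$, and $y$ follows the flow of $s$ with speed
\[
G+us\,\partial_tG=\frac d{du}\big[u\,G(us,\zeta(u))\big].
\]
Consequently
\begin{equation}\label{eq:psi}
(\psi^u)^{-1}(y,\zeta)=\Big(\phi_s^{-uG(us(y),\zeta)}(y),\ \big(\Phi_G^{us(y)}\big)^{-1}\zeta\Big).
\end{equation}
So $\psi=\psi^1$ tends uniformly to the identity as $\eps\to0$. The first component of \eqref{eq:psi} involves $G$ but not its flow. Since $|s|_2\|G\|_\infty\leq1$, it follows that
\begin{equation}\label{eq:mod}
I_2\circ(\psi^u)^{-1}-I_2\quad\text{is moderate, uniformly in }u.
\end{equation}

Set $\Psi_n=\Psi_{n-1}\circ\psi$ and
\[
N=\lceil|\log\eps|^{k}\rceil,\qquad\alpha_{n+1}=\alpha_n+\frac1{rq^2N},\qquad t_n=2\pi qN.
\]
Then $h_n-h_{n-1}=(\alpha_{n+1}-\alpha_n)\,I_2\circ\psi^{-1}\circ\Psi_{n-1}^{-1}$. By \eqref{eq:mod}, this tends to zero in any prescribed $C^m_{\rm loc}$ topology, provided $k$ is large enough. We fix such a $k$, independently of $\eps$.

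{\em What $\Ww$ implements.} Define $\Upsilon\in\Aut(\Omega)$ by $\Upsilon(y,\zeta)=(y,\sigma^j\zeta)$ for $y\in E_j$. We claim that $\Ww$ implements $\Upsilon$. For test functions supported outside $\overline\Omega$, this follows from Lemma~\ref{lem:loc}. It remains to treat $c=e(y)c'(\zeta)$, where $c'\in C_c^\infty(D)$ and $e$ is smooth and supported in a small box in $E_j$.

Take $\chi=\tilde e(y)\tilde\chi(\zeta)$, where $\tilde e$ is supported in a slightly larger box and equals one near $\supp e$, and $\tilde\chi$ is supported in $\{|\zeta|<2\}$ and equals one near $\overline D$. Near $\supp\chi$, we have $\mathsf F=G_j(u,\zeta)$, where $G_j(u,\cdot)=\frac jrG(\frac{uj}r,\cdot)$. In particular $\{\mathsf F,\chi\}=0$.

On the box, the passage from the standard coordinates $(I_1,I_2,\theta_1,\theta_2,z_3)$ to $(y,\zeta)$ is the time one map of $\theta_1I_3$, for a local branch of $\theta_1$. Cutting off this Hamiltonian, we obtain a fixed compactly supported Hamiltonian diffeomorphism $\varrho$, with propagator $R$, such that the standard coordinates of $\varrho^{-1}(Z)$ are $(y(Z),\zeta(Z))$ near $\supp\chi$. Let $\mathsf F'=G_j(u,z_3)\circ\varrho^{-1}$. It equals $\mathsf F$ near $\supp\chi$.

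By \eqref{eq:egorov} and Duhamel's formula, the propagator of $\mathsf F'$ is
\[
R\,\big(1\otimes\Uu_G(j/r)\big)\,R^*+O_*(\eps).
\]
It implements $\varrho\circ(\id\times\sigma^j)\circ\varrho^{-1}$. Lemma~\ref{lem:loc} now gives $\Kk_\Ww c\to c\circ\Upsilon$, which proves the claim.

{\em The evolution.} Let $\mathcal V$ be the propagator of a fixed compactly supported Hamiltonian generating $\Psi_{n-1}$. By \eqref{eq:mod} and \eqref{eq:egorov},
\[
\hat h_n=\mathcal V\,\Ww\,\hat h_{\alpha_{n+1}}\Ww^*\,\mathcal V^*+O_*(\eps^2).
\]
Since $t_n$ is bounded by a power of $|\log\eps|$, it follows that
\[
e^{-it_n\hat h_n/\eps}=\mathcal V\,\Ww\,e^{-it_n\hat h_{\alpha_{n+1}}/\eps}\,\Ww^*\,\mathcal V^*+O_*(\eps).
\]
The middle factor is the exact quantization of the rotation $\mathcal R_n:\theta_2\mapsto\theta_2+2\pi/(rq)$. This rotation is independent of $\eps$, and it maps $E_j$ to $E_{j+1}$, with indices modulo $r$. Since $\sigma^r=\id$, we have $\Upsilon\mathcal R_n\Upsilon^{-1}=\mathcal R_n\Sigma_\sigma$. Thus, for $\eps=\eps_n$ small enough,
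\begin{equation}\label{eq:stage}
\big\|\Kk_{\exp(-it_n\hat h_n/\eps_n)}\,c_i-c_i\circ\Psi_{n-1}\mathcal R_n\Sigma_{\sigma_n}\Psi_{n-1}^{-1}\big\|_{L^2}<1/n\qquad(i\leq n),
\end{equation}
and $t_n\leq|\log\eps_n|^{\omega(\eps_n)}$.

{\em Convergence.} At each stage, we may take $|\alpha_{n+1}-\alpha_n|$, any given $C^m$ norm of $h_n-h_{n-1}$ on $\Omega$, and the uniform distances from $\Psi_n^{\pm1}$ to $\Psi_{n-1}^{\pm1}$ as small as we wish. So we can arrange that $\alpha_n\to\alpha$, that $h_n\to h$ in $C^\infty_{\rm loc}$, and that $\Psi_n^{\pm1}\to\Psi^{\pm1}$ uniformly, with the required smallness. Property 1 follows by passing to the limit in the conjugacy between the flows of $h_n$ and $h_{\alpha_{n+1}}$.

For fixed $\eps_n$ and $t_n$, the propagator depends strongly continuously on the frequency and on the compactly supported part of the Hamiltonian, the latter in the $C^{k_0}$ norm. If the later corrections are small enough, \eqref{eq:stage} therefore holds with $h$ in place of $h_n$. Since $\mathcal R_n\to\id$, property 2 follows along any subsequence on which $\sigma_n\to\sigma$.
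\end{dem}

\section{Application to Initial Value Representations}\label{s:IVR}

We now put no condition on the phases or prefactors of an IVR, apart from a very generous bound on their size.

\begin{defi}[IVR]
Fix a compact set of complex symmetric matrices with positive definite real part. An {\bf IVR issued from $E\subset\R^{2d}$} at time $t$ is any function
\[
\phi=\int_E\varphi^{\Theta(Z)}_{\kappa^t(Z)}\,d\mu(Z),
\]
where $\Theta(Z)$ lies in this compact set and $\mu$ is a complex measure of total variation at most $\exp(\eps^{-1/2})$. Both $\mu$ and $\Theta$ may depend on $\eps$, on $t$ and on the initial state.
\end{defi}

Let $Z_0=(q_0,p_0)$. Applied to $\varphi_{Z_0}$, the operator \eqref{eq:IVR} gives an IVR issued from $\{|q-q_0|\leq\eta\}$, up to an exponentially small term, for any symbol with $\sup_q\int|u|\,dp\leq\exp(\eps^{-1/3})$. This allows corrections of any order, and a momentum cutoff growing faster than any power of $1/\eps$. Likewise, the Herman--Kluk propagator, with any prefactor bounded by $\exp(\eps^{-1/3})$, gives an IVR issued from any fixed neighbourhood of $Z_0$.

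\begin{theo}\label{theo:IVR}
Consider one of the following situations, with the corresponding values of $\eps$ and $t$.
\begin{enumerate}
\item Theorem A with $\sigma=-\id$, the set $\Omega_0=D\cap\{|x|\geq3\eta\}$, and $E=\{|q-q_0|\leq\eta\}$.
\item Theorem B, with $\Omega_0=E=\Oo$.
\item Theorem C with $\sigma=-\id$, the set $\Omega_0=\Omega\cap\{|x_3|\geq3\eta\}$, and $E=\{|q-q_0|\leq\eta\}$.
\end{enumerate}
Then, for all $Z_0\in\Omega_0$ outside a set whose measure tends to zero, every IVR $\phi$ issued from $E$ satisfies
\[
\|U^\eps(t)\varphi_{Z_0}-\phi\|\geq1-o(1).
\]
\end{theo}

\begin{dem}
The map $\mathcal T\psi(Z)=(2\pi\eps)^{-d/2}\langle\varphi_Z,\psi\rangle$ is an isometry. For real $c\in C^\infty_b$, it satisfies $\int c\,|\mathcal T\psi|^2=\langle\psi,\hat c\,\psi\rangle+O(\eps)\|\psi\|^2$.

For $a\in L^2$, we have $\int\|(\hat a-a(Z))\varphi_Z\|^2dZ\to0$. This is clear for $a\in C_c^\infty$, and it extends by density. If $U^\eps$ implements a map $\Sigma$, we take $a=c\circ\Sigma$ and obtain
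\[
\int\|(\hat c-c(\Sigma Z))\,U^\eps\varphi_Z\|^2dZ\longrightarrow0
\]
for the test functions $c\in C_c^\infty$ allowed in \eqref{eq:impl}. Using countably many cutoffs $c$, we deduce that the mass of $|\mathcal TU^\eps\varphi_{Z_0}|^2$ in the ball $E'$ of radius $\eta/2$ around $\Sigma(Z_0)$ tends to one, in measure with respect to $Z_0$. This covers cases 1 and 3. In case 2, Theorem B gives the same conclusion with $E'=\{|z_2|>2/3\}$.

In each case, $\kappa^t(E)$ stays at distance at least $\eta/2$ from $E'$.
\begin{itemize}
\item In case 1, the centre of $E'$ is $-Z_0$. The disc $B_2$ is invariant under $\kappa^t$, so a point of $\kappa^t(E)$ either lies outside $B_2$ or has position within $2\eta$ of $q_0$.
\item In case 2, $|z_2|\leq1/2$ on $\kappa^t(E)$.
\item In case 3, $t\in2\pi\N$, so $\kappa^t$ changes $z_3$ by at most $2\eta$. On $\kappa^t(E)$, the coordinate $x_3$ is thus within $3\eta$ of $q_{0,3}$. At the centre of $E'$, it is within $2\eta$ of $-q_{0,3}$.
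\end{itemize}
Since $|\langle\varphi_Z,\varphi^\Theta_{Z'}\rangle|\leq Ce^{-|Z-Z'|^2/C\eps}$, the norm $\|1_{E'}\mathcal T\phi\|$ is exponentially small. We conclude with
\[
\|U^\eps(t)\varphi_{Z_0}-\phi\|\geq\|1_{E'}\mathcal TU^\eps(t)\varphi_{Z_0}\|-\|1_{E'}\mathcal T\phi\|.
\]
\end{dem}

\begin{rmq}
In case 3, no real trajectory at all changes $x_3$ by more than $2\eta$ at time $t$. Any approximation whose kernel is supported on pairs of points joined by a real trajectory therefore fails as well. This includes the Van Vleck formula with arbitrary amplitudes.
\end{rmq}

\begin{rmq}
Our Hamiltonians are smooth but not analytic. The potential of Theorem B is not confining, and the Hamiltonian of Theorem C is not of the form $\frac12|\xi|^2+V$. We do not know whether the phenomenon occurs for analytic Hamiltonians, or for time-independent confining potentials.
\end{rmq}

\appendix

\section{Exact Control by a Potential}\label{app}

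We prove Proposition~\ref{prop:control}. We use the terminology of Hamilton \cite{Ham}, the standard fact that products, compositions, inverses of diffeomorphisms and flows are smooth tame operations, and the following two results.
\begin{itemize}
\item If a smooth tame family of linear maps is invertible and the family of inverses is tame, then that family is smooth tame \cite[II.3.1.1]{Ham}.
\item A smooth tame map between tame spaces, whose derivative has a smooth tame family of right inverses, has a smooth tame local right inverse \cite[III.1.1.3]{Ham}.
\end{itemize}

Choose $\chi\in C_c^\infty((0,2\pi))$ with $\sum_{j\in\Z}\chi(t+j\pi)=1$. Choose $\rho\in C_c^\infty((-6,6))$ equal to one on $[-5,5]$. Let $K\subset(0,2\pi)\times\R$ be a smooth compact domain containing $\supp\chi\times[-6,6]$.

For a small $W$ supported in $K$ and for $z=(q,p)\in B_4$, let $x_W(t;z)$ be the solution of
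\[
\ddot x+x+\partial_xW(t,x)=0,\qquad\dot x(0)=p,\qquad x(2\pi)=q.
\]
It depends on $W$ in a smooth tame way, and $x_0(t;z)=q\cos t+p\sin t$. Put
\[
S_W(z)=p\,x_W(0;z)+\int_0^{2\pi}\Big(\tfrac12\dot x_W^2-\tfrac12x_W^2-W(t,x_W)\Big)dt.
\]
By stationarity of the action, the time $2\pi$ map is $(\partial_pS_W,p)\mapsto(q,\partial_qS_W)$, and the derivative of $W\mapsto S_W$ is $-R_W$, where
\[
R_Ww(z)=\int_0^{2\pi}w(t,x_W(t;z))\,dt.
\]

A map $f$ close to the identity has a generating function $S_f$ of the same type. When normalized, it depends continuously on $f$, and $S_{\id}=S_0=qp$. If $S_W=S_f$ on $B_3$, the two maps agree on $B_2$. It thus suffices to construct a smooth tame family of right inverses of $R_W$, regarded as a map into $C^\infty(B_3)$.

For $u$ smooth and supported in $B_4$, define
\[
Q_Wu(t,x)=\frac{\chi(t)\rho(x)}{4\pi^2}\iint|r|\,e^{ir(x-x_W(t;z'))}u(z')\,dz'\,dr.
\]
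Up to cutoffs and a constant, this is $|D_x|$ applied to the push-forward of $u$ by the submersion $x_W(t;\cdot)$. So it is smooth tame in $(W,u)$, and it is supported in $K$.

Write $x_W(t;z)-x_W(t;z')=a(t,z,z')\cdot(z-z')$, where $a$ is the average of $\nabla x_W$ over the segment joining $z'$ to $z$. It is $C^1$-close to $(\cos t,\sin t)$. The change of variables $k=r\,a(t,z,z')$ has Jacobian $|r|\,|a\wedge\partial_ta|$, and it gives
\[
R_WQ_Wu(z)=\frac1{4\pi^2}\iint e^{ik\cdot(z-z')}\,m_W\Big(z,z',\frac k{|k|}\Big)\,u(z')\,dz'\,dk,\qquad m_W=\sum\frac{\chi(t)}{|a\wedge\partial_ta|}.
\]
The sum is over those $t$ for which $a(t,z,z')$ is parallel to $k$. The map $W\mapsto m_W\in C^\infty(B_4\times B_4\times S^1)$ is smooth tame, and $m_0=1$.

Take $\phi\in C_c^\infty(\{|z|<4\})$ equal to one on $B_3$. Let $A_W$ be the operator of the above form with amplitude $n=\phi(z)(m_W-1)\phi(z')$. Then
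\begin{equation}\label{eq:param}
R_WQ_W(\phi u)=(1+A_W)u\qquad\text{on }B_3.
\end{equation}
Taking the Fourier transform of $n$ in $(z,z')\in\R^4$ writes $A_W$ as a superposition of modulated Fourier multipliers. Hence $\|A_W\|_{L^2\to L^2}\leq C|n|_5$. The commutator $[\partial_j,A_W]$ is of the same form, with amplitude $(\partial_{z_j}+\partial_{z'_j})n$. So $A_W$ is a smooth tame family of linear maps.

For $|n|_6$ small, $1+A_W$ is invertible on $L^2$, and on every $H^m$ by difference quotients. If $(1+A_W)u=v$, we commute $m$ derivatives through the equation and interpolate, which gives
\[
\|u\|_{H^m}\leq C_m\Big(\|v\|_{H^m}+\sum_{j=1}^m|n|_{5+j}\|u\|_{H^{m-j}}\Big)\leq C_m'\big(\|v\|_{H^m}+\|u\|_{H^{m-1}}+|n|_{m+5}\|u\|_{L^2}\big).
\]
By induction on $m$, we get $\|u\|_{H^m}\leq C_m''(\|v\|_{H^m}+|n|_{m+5}\|v\|_{L^2})$. Thus $(1+A_W)^{-1}$ is tame on the smooth functions supported in $B_4$, and therefore smooth tame.

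Let $\mathsf E$ be a tame linear extension operator from $C^\infty(B_3)$ to the smooth functions supported in $B_4$. By \eqref{eq:param}, the operators $Q_W\,\phi\,(1+A_W)^{-1}\mathsf E$ form the required family of right inverses. Hamilton's theorem then gives a continuous local right inverse of $W\mapsto S_W|_{B_3}$ which sends $S_0$ to $0$. Composing it with $f\mapsto S_f$ proves Proposition~\ref{prop:control}.

\end{document}
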